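# The complex Hardy–Littlewood constants are bounded for $m<p\le 2m$ and polynomial for every $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hardy–Littlewood inequality bounds the coefficients of an $m$-linear form on $\ell_p$ by its norm, with a constant independent of the dimension. When $p=cm$ with $c>1$ fixed, all previously known bounds for this constant grow exponentially in $m$. For complex scalars we prove that the optimal constants are bounded by an absolute constant for $m<p\le 2m$, and are $O(m^{1.72})$ uniformly for $2m<p\le\infty$.

## 1. Introduction

Let $T$ be an $m$-linear form on $(\mathbb C^n)^m$, $m\ge2$, with coefficients $a_I=T(e_{i_1},\dots,e_{i_m})$. For $\mathbf p=(p_1,\dots,p_m)$, let $\|T\|_{\mathbf p}$ be its norm on $\ell_{p_1}^n\times\dots\times\ell_{p_m}^n$. We write $\|T\|_p$ when all $p_j=p$.

For $m<p\le\infty$, the Hardy–Littlewood inequality states that

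$$
\|a\|_\rho\le C_{m,p}\|T\|_p,\qquad 
\frac1\rho=\begin{cases}1-\dfrac mp,& m<p\le 2m,\\[2mm] \dfrac12+\dfrac1{2m}-\dfrac1p,& 2m\le p\le\infty,\end{cases}
$$

where $C_{m,p}$ is the least constant valid for all $n$. The inequality is due to Hardy and Littlewood [8] for $m=2$, and to Praciano-Pereira [14] and Dimant and Sevilla-Peris [7] in general. The case $p=\infty$ is the Bohnenblust–Hille inequality. The growth of $C_{m,p}$ in $m$ is a long-standing open problem; see [2].

### Previous results

Let $\gamma$ be Euler's constant.

- Bayart, Pellegrino and Seoane-Sepúlveda [5] proved $C_{m,\infty}=O(m^{(1-\gamma)/2})$.
- Araújo, Pellegrino and da Silva e Silva [4] proved
$$
C_{m,p}\le (2/\sqrt\pi)^{2m(m-1)/p}\,C_{m,\infty}^{\,1-2m/p}\qquad(p\ge 2m).\tag{1}
$$
This is polynomial only for $p\gtrsim m^2/\log m$. Refinements appear in [3, 12].
- Albuquerque, Araújo, Maia, Nogueira, Pellegrino and Santos [1] proved $C_{m,p}\le 2^{(m-1)(p-m)/p}$ for $m<p\le2m$. This is bounded only for $p=m+O(1)$.
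- For homogeneous polynomials, Pellegrino and Teixeira [13] recently treated the two ends of the range, $p/m^2\to\infty$ and $p-m=o((m/\log m)^{1/3})$.

To my knowledge, no subexponential bound was known at the critical exponent $p=2m$, or along any ray $p=cm$ with $c>1$.

### New results

Throughout, $C$ and $c$ denote positive absolute constants, and

$$B=2^{17},\qquad C_0=e\,2^{(B+1)/2}.$$

**Theorem 1.** Let $\sigma=\sum_j1/p_j$ satisfy $\frac12\le\sigma<1$. Then every complex $m$-linear form satisfies
$$\|a\|_{1/(1-\sigma)}\le C_0\|T\|_{\mathbf p}.$$
In particular, $1\le C_{m,p}\le C_0$ for all $m<p\le 2m$.

**Theorem 2.** For all $2m<p\le\infty$, we have $C_{m,p}\le C\,m^{2-\gamma/2}\le C\,m^{1.72}$.

Both theorems rest on the following estimate. A polynomial is *multi-affine* if it has degree at most one in each variable. For a homogeneous polynomial $P$ of degree $m$, put
$$M_p(P)=\sup\Big\{|P(z)|:\ \sum_i|z_i|^p\le m\Big\}.$$
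An $m$-linear form is a multi-affine polynomial in $mn$ variables, and $M_p(T)\le\|T\|_p$ by the AM–GM inequality. Integrals over tori use Haar probability measure.

**Theorem 3.** Let $P$ be multi-affine and homogeneous of degree $m$. Let $2m\le p<\infty$ and $s=p/(p-m)$. Then
$$\log\int_{\mathbb T^n}e^{2\operatorname{Re}P}\le\big(C_0M_p(P)\big)^s .$$

**Corollary 4.**

(a) For $m<p\le2m$, the optimal constant in $\|a\|_{p/(p-m)}\le D\sup_{\|z\|_p\le1}|P(z)|$, over multi-affine $m$-homogeneous polynomials $P$ with coefficients $a$, satisfies $m^{m/p}\le D\le C_0m^{m/p}$.

(b) Every complex $m$-linear form with $\|T\|_\infty\le1$ has a coefficient of modulus at least $(\|a\|_2/C_0)^{2m}$.

Theorem 1 determines the order of growth throughout its range. I have not optimized $C_0$, and I do not claim that the exponent in Theorem 2 is sharp. The proofs use holomorphy and do not cover real scalars. They also leave open whether $C_{m,\infty}$ is bounded.

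### Method and credit

Section 6 uses the viewpoint of the work of Núñez-Alarcón, Pellegrino, Santos, Serrano-Rodríguez and Teixeira [11] on anisotropic Bohnenblust–Hille constants. They fix the total reciprocal deficit $\sum_j(1/q_j-1/2)$ of a mixed norm and study how it is distributed among the indices. Concentrating the deficit on one index costs an exponential factor. Spreading it evenly, by Khinchine extension and mixed-norm interpolation as in [5], costs only a polynomial factor.

In these terms, the exponential factor in (1) comes from passing through the concentrated profile $(1,2,\dots,2)$. Theorem 3 provides a substitute for that endpoint with no exponential loss. Section 6 then spreads the deficit by this standard method, also used in [11].

The new ingredient is Proposition 7, a lower bound for the distance from $\overline Pe^P$ to the holomorphic functions. It is inspired by the positivity in the Newman–Shapiro identity for Fock space [10]. The rescaling by coefficient marginals in Sections 5 and 6 follows [13].

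## 2. A weighted space

In Sections 2 and 3, $P\neq0$ is multi-affine and homogeneous of degree $m\ge 4B$, and $\tau=2m/p\in(0,1]$. Thus $s=2/(2-\tau)$. The restriction on $m$ is removed in Section 4.

Let $\nu$ be a rotation-invariant probability measure on $\mathbb C$ with moments
$$\omega_k:=\int|z|^{2k}d\nu=(k!)^{\tau/m}\Big(\frac{2^k}{k+1}\Big)^{B/m}.$$
Such a measure exists. For every $\theta>0$, the sequence $(k!)^\theta$ is the moment sequence of a nonnegative random variable $U_\theta$ [6]. Take $|z|^2=2^{B/m}U_{\tau/m}e^{-G}$, where $G$ is an independent Gamma variable of shape $B/m$ and scale $1$.

We have $\omega_0=\omega_1=1$, $\omega_k\ge1$ and $\omega_2\le1.1$. Put $\delta_k=\omega_k\omega_{k+2}/\omega_{k+1}^2-1$. Then
$$
m\delta_k\ge\tau\log\frac{k+2}{k+1}+B\log\frac{(k+2)^2}{(k+1)(k+3)}\ge\frac{\tau}{k+2}+\frac B{(k+2)^2}.
$$
In particular,
$$
m\delta_0\ge20,\qquad 2m\delta_2\ge2^{14},\qquad km\delta_k\ge\tau\quad(k\ge1).\tag{2}
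$$

Until the end of Section 4, unlabelled norms and inner products are those of $L^2(\nu^n)$. Put
$$Z(\lambda)=\|e^{\lambda P}\|^2=\sum_{N\ge0}\frac{\lambda^{2N}\|P^N\|^2}{N!^2},\qquad\lambda>0.$$

**Lemma 5.** There is a constant $c_n$, depending only on $n$, such that $\log Z(\lambda)\le(C_0M_p(P)\lambda)^s+c_n$.

*Proof.* Write $M=M_p(P)$ and $P^N=\sum c_\alpha z^\alpha$, where $N\ge1$. There are at most $(N+1)^n$ terms, and $|\alpha|=mN$. Cauchy's estimate with radii $(\alpha_i/N)^{1/p}$ gives
$$|c_\alpha|^2\le M^{2N}\prod_{\alpha_i>0}(N/\alpha_i)^{2\alpha_i/p}.$$
Since $\omega_k\le k^{2k/p}2^{kB/m}$, it follows that $\|P^N\|^2\le(N+1)^n(2^BM^2N^\tau)^N$.

Put $y=(C_0M\lambda)^s$. Using $N!\ge(N/e)^N$, we get
$$Z(\lambda)\le1+\sum_{N\ge1}(N+1)^n2^{-N}(y/N)^{2N/s}.$$
Finally, $(y/N)^{2N/s}\le e^{2y/(es)}\le e^y$. ∎

By Cauchy–Schwarz, $e^P$ times any polynomial in $z,\bar z$ lies in $L^2(\nu^n)$. The same holds after setting some variables of $P$ to zero. This covers all functions used in Section 3.

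On $L^2(\nu)$, define the following orthogonal projections.

- $\mathsf E_\ell$ projects onto angular frequency $\ell\in\mathbb Z$.
- $\mathsf H$ projects onto the closed span of $1,z,z^2,\dots$.
- $\mathsf N=\sum_{\ell<0}\mathsf E_\ell$.
- $\mathsf R_k=\mathsf E_k(1-\mathsf H)$ for $k\ge0$.

Then $1=\mathsf H+\mathsf N+\sum_{k\ge0}\mathsf R_k$ is an orthogonal decomposition. A superscript $i$ means that the projection acts in the variable $z_i$. The projection $\Pi=\prod_i\mathsf H^i$ fixes every entire function in $L^2(\nu^n)$.

**Lemma 6.** Let $f$ be a holomorphic polynomial of degree at most $D$, and let $h$ be entire with $fh\in L^2$. Then
$$\sum_j\sum_{\ell\ge1}\ell\,\|\mathsf E^j_{-\ell}(\bar fh)\|^2\le D\|fh\|^2 .$$

*Proof.* Every joint frequency of $\bar fh$ has the form $\alpha-\beta$ with $\alpha,\beta\ge0$ and $|\beta|\le D$. Its negative entries therefore have total modulus at most $D$. Apply Parseval's identity. ∎

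## 3. The main estimate

**Proposition 7.** $\ \|(1-\Pi)(\overline Pe^P)\|^2\ge\tau\,\langle Pe^P,e^P\rangle$.

*Proof.* Let $F=\overline Pe^P$. For each $i$, write $P=g_i+z_ib_i$ with $g_i,b_i$ independent of $z_i$. For $k\ge1$, put
$$x_k=\sum_i\|b_i^ke^{g_i}\|^2,\qquad d_k=\frac{k\,\omega_k\,x_k}{k!^2}.$$
These numbers are positive. Since $e^P=\sum_kz_i^kb_i^ke^{g_i}/k!$, Euler's identity gives
$$
\sum_{k\ge1}d_k=\sum_i\langle z_i\partial_ie^P,e^P\rangle=m\langle Pe^P,e^P\rangle.\tag{3}
$$
The same expansion gives
$$
\mathsf N^iF=\bar z_i\bar b_ie^{g_i},\qquad 
\mathsf R^i_kF=z_i^k\Big(|z_i|^2-\frac{\omega_{k+1}}{\omega_k}\Big)\frac{\bar b_i\,b_i^{k+1}e^{g_i}}{(k+1)!}.\tag{4}
$$
The factor depending on $z_i$ in the second formula has squared norm $\delta_k\omega_{k+1}^2/\omega_k$.

Consider the commuting operators $L=\sum_i\mathsf N^i$ and $K=\sum_i\mathsf R_0^i$. Decompose $F$ orthogonally by choosing one of $\mathsf H,\mathsf N,\mathsf R_0,\mathsf R_1,\dots$ in each variable. On each component, $L$ and $K$ act as nonnegative integers. As in Lemma 6, $L\le m$ on every nonzero component. Hence
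$$
\|(1-\Pi)F\|^2\ge S_1+S_2+S_3,\tag{5}
$$
where
$$
S_1=\Big\langle \frac LmF,F\Big\rangle,\qquad 
S_2=\Big\langle\Big(1-\frac Lm\Big)\mathbf 1_{K\ge1}F,F\Big\rangle,\qquad 
S_3=\sum_i\sum_{k\ge2}\Big\|\mathsf R^i_k\prod_{j\ne i}\mathsf H^jF\Big\|^2 .
$$
Indeed, the components counted in $S_3$ have $L=K=0$. So the right side of (5) gives every component weight at most $1$, and gives $\Pi F$ weight $0$.

The three terms will account for $d_1$, for $d_2$, and for the remaining $d_k$, respectively.

**Step 1: the term $S_1$.** By (4),
$$mS_1=x_1=d_1.\tag{6}$$

**Step 2: the term $S_3$.** The function $b_i^ke^{g_i}$ is entire, and
$$\langle\bar b_ib_i^{k+1}e^{g_i},b_i^ke^{g_i}\rangle=\|b_i^{k+1}e^{g_i}\|^2.$$
Summing over $i$ and applying Cauchy–Schwarz gives
$$\sum_i\|\Pi(\bar b_ib_i^{k+1}e^{g_i})\|^2\ge x_{k+1}^2/x_k.$$
Therefore, by (4),
$$
S_3\ge\sum_{k\ge2}\frac{\delta_k\,\omega_{k+1}^2\,x_{k+1}^2}{\omega_k\,(k+1)!^2\,x_k}=\sum_{k\ge2}k\delta_k\frac{d_{k+1}^2}{d_k}.
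$$
Now use (2), together with $2^{14}d_3^2/d_2\ge128d_3-d_2/4$ and $d_{k+1}^2/d_k\ge2d_{k+1}-d_k$. We obtain
$$
mS_3\ge128\,d_3-\tfrac14d_2+\tau\Big(\sum_{k\ge4}d_k-d_3\Big).\tag{7}
$$

**Step 3: moments of $K$ and $L$.** For each ordered pair $i\ne j$, write
$$P=g+z_iu+z_jv+z_iz_jw,$$
where $g,u,v,w$ depend on the pair but not on the variables $z_i,z_j$. In this step, $\sum$ runs over all ordered pairs. Exchanging $i$ and $j$ exchanges $u$ and $v$.

Only the term $\bar z_i\bar z_j\bar we^P$ of $F$ can be non-holomorphic in both variables. Hence
$$
\mathsf R^i_0\mathsf N^jF=(|z_i|^2-1)\,\bar z_j\,\bar wue^g,\qquad
\mathsf R^i_0\mathsf R^j_0F=(|z_i|^2-1)(|z_j|^2-1)\,\bar w(w+uv)e^g .
$$
Put $X=\sum\|wue^g\|^2$ and $Y=\sum\|w(w+uv)e^g\|^2$. Then
$$
\langle KF,F\rangle=\delta_0x_2,\qquad\langle KLF,F\rangle=\delta_0X,\qquad\langle K^2F,F\rangle=\delta_0x_2+\delta_0^2Y.\tag{8}
$$

We claim that
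$$
2X+Y\le\tfrac54mx_2+10\,mx_3.\tag{9}
$$
Note that $b_i=u+z_jw$ and $e^{g_i}=e^ge^{z_jv}$. We apply Lemma 6 three times, summing over $i$ each time.

First take $f=b_i$ and $h=b_i^2e^{g_i}$. The part of $\bar fh$ with frequency $-1$ in $z_j$ is $\bar z_j\bar wu^2e^g$. So $\sum\|wu^2e^g\|^2\le mx_3$. By symmetry and $2|uv|^2\le|u|^4+|v|^4$,
$$\sum\|wuve^g\|^2\le mx_3.\tag{10}$$

Next take $f=b_i^2$ and $h=b_ie^{g_i}$. The part with frequency $-2$ is $\bar z_j^2\bar w^2ue^g$. Hence
$$\sum\|w^2ve^g\|^2=\sum\|w^2ue^g\|^2\le mx_3.\tag{11}$$

Finally take $f=b_i^2$ and $h=e^{g_i}$. The parts with frequencies $-2$ and $-1$ are
$$\bar z_j^2\bar w^2e^g\qquad\text{and}\qquad\bar z_j(2\bar u\bar w+|z_j|^2\bar w^2v)e^g.$$
Projecting the latter onto the unit vector $\bar z_j$ in the $j$th variable gives
$$
2\sum\|w^2e^g\|^2+\sum\|(2\bar u\bar w+\omega_2\bar w^2v)e^g\|^2\le2mx_2.\tag{12}
$$

The inequality $|\xi+\eta|^2\le\frac54|\xi|^2+5|\eta|^2$, combined with (11) and (10), yields
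$$
4X\le\tfrac54\sum\|(2\bar u\bar w+\omega_2\bar w^2v)e^g\|^2+5\omega_2^2mx_3,\qquad 
Y\le\tfrac54\sum\|w^2e^g\|^2+5mx_3 .
$$
Since $\omega_2^2\le2$, these two bounds and (12) prove (9).

**Step 4: the term $S_2$.** For $0\le t\le1$ and real $y$, we have $1-t\ge(1-t)^2\ge2y(1-t)-y^2$. Apply this on each component with $t=L/m$ and $y=K/(m\delta_0)$. The last expression vanishes when $K=0$. By (8), (9) and (2),
$$
mS_2\ge2x_2-\frac{2X+Y}m-\frac{x_2}{m\delta_0}\ge\frac7{10}x_2-10x_3 .
$$
Since $x_2=2d_2/\omega_2\ge2d_2/1.1$ and $x_3=12d_3/\omega_3\le12d_3$,
$$
mS_2\ge\tfrac54d_2-120\,d_3.\tag{13}
$$

Adding (6), (7) and (13) gives
$$
m(S_1+S_2+S_3)\ge d_1+d_2+(8-\tau)d_3+\tau\sum_{k\ge4}d_k\ge\tau\sum_{k\ge1}d_k .
$$
The proposition follows from (3) and (5). ∎

## 4. Proof of Theorem 3

We may assume $P\neq0$. We may also assume $m\ge4B$. To see this, substitute $z_i=y_{i,1}\cdots y_{i,k}$ and replace $(m,p)$ by $(km,kp)$. The new polynomial is multi-affine and has the same distribution on the torus, and $s$ is unchanged. Since $|z_i|^p\le\frac1k\sum_l|y_{i,l}|^{kp}$, its value of $M_{kp}$ is at most $M_p(P)$.

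Fix $\lambda>0$. Let $\mathbf N$ be the random integer with
$$\Pr(\mathbf N=N)=\frac{\lambda^{2N}\|P^N\|^2}{N!^2\,Z(\lambda)}.$$
Its mean $\mu=\mu(\lambda)$ and variance $V=V(\lambda)$ are positive, and
$$\lambda(\log Z)'=2\mu,\qquad\lambda\mu'=2V.$$

Put $R=\lambda P$ and $q=e^R/\sqrt{Z(\lambda)}$. The powers of $R$ are mutually orthogonal, so
$$
\langle Rq,q\rangle=\mu,\qquad\|Rq\|^2=\mathbb E\,\mathbf N^2,\qquad\langle R^2q,q\rangle=\mathbb E\,\mathbf N(\mathbf N-1).
$$
Consequently, $f=(R-\mu)q$ and $\tilde f=(\overline R-\mu)q$ satisfy
$$\|f\|^2=\|\tilde f\|^2=V,\qquad\langle f,\tilde f\rangle=V-\mu.$$

Since $f$ is entire, $\|\Pi\tilde f\|^2\ge(V-\mu)^2/V$. Proposition 7, applied to $R$, gives $\|(1-\Pi)\tilde f\|^2\ge\tau\mu$. Therefore
$$V\ge\frac{(V-\mu)^2}V+\tau\mu,\qquad\text{that is,}\qquad V\ge\frac\mu{2-\tau}.$$
Thus $\lambda\mu'\ge s\mu$, so $\lambda^{-s}\mu(\lambda)$ is nondecreasing. Because $\log Z(\lambda)=2\int_0^1\mu(t\lambda)\,dt/t$, the function $\lambda^{-s}\log Z(\lambda)$ is also nondecreasing. Lemma 5 now gives
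$$\log Z(1)\le\lim_{\lambda\to\infty}\lambda^{-s}\log Z(\lambda)\le(C_0M_p(P))^s .$$
Finally, $\int_{\mathbb T^n}|e^P|^2\le Z(1)$ by Parseval's identity, because every $\omega_k\ge1$. ∎

## 5. Proofs of Theorem 1 and Corollary 4

Apply Theorem 3 to $\lambda P$ with $p=2m$, so that $s=2$. As $\lambda\to0$, the left side is $\lambda^2\|a\|_2^2+O(\lambda^4)$. Hence
$$\|a\|_2\le C_0M_{2m}(P).\tag{14}$$

**Theorem 1 for $\sigma=\frac12$.** For fixed $n$, the norm $\|T\|_{\mathbf p}$ is continuous in $(1/p_j)_j$. So we may assume $1/p_j=k_j/(2k)$, with positive integers $k_j$ summing to $k$.

Replace the $j$th argument of $T$ by the coordinatewise product of $k_j$ new vectors. This gives a $k$-linear form $T'$ with the same nonzero coefficients. Hölder's inequality gives $\|T'\|_{2k}\le\|T\|_{\mathbf p}$. Now apply (14) to $T'$.

**Theorem 1 for $\sigma>\frac12$.** Normalize $T$ so that $\pi_I=|a_I|^{1/(1-\sigma)}$ is a probability distribution. Let $t_{j,i}=\sum_{I:\,i_j=i}\pi_I$ be its marginals. Put $q_j=2\sigma p_j$ and $\theta_j=1/p_j-1/q_j$. Then $\sum_j1/q_j=\frac12$ and $\sum_j\theta_j=\sigma-\frac12$.

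Let $T'$ have coefficients $a'_I=a_I\prod_jt_{j,i_j}^{\theta_j}$. Hölder's inequality gives $\|T'\|_{\mathbf q}\le\|T\|_{\mathbf p}$. Since $t_{j,i_j}\ge\pi_I$, we have $|a'_I|\ge\pi_I^{1/2}$. By the previous case,
$$1\le\|a'\|_2\le C_0\|T\|_{\mathbf p}.\qquad∎$$

**Corollary 4(a).** The monomial $z_1\cdots z_m$ gives the lower bound.

For the upper bound, write $P=\sum_Sa_Sz^S$ and normalize so that $\pi_S=|a_S|^{p/(p-m)}$ sums to $1$. Put $t_i=\sum_{S\ni i}\pi_S$, so that $\sum_it_i=m$. Let $\theta=\frac1p-\frac1{2m}$ and $P'(z)=P(t_1^\theta z_1,\dots,t_n^\theta z_n)$. The coefficients of $P'$ have modulus at least $\pi_S^{1/2}$. Hölder's inequality gives
$$M_{2m}(P')\le m^{m/p}\sup_{\|z\|_p\le1}|P(z)|.$$
Apply (14) to $P'$.

**Corollary 4(b).** The multilinear Riesz–Thorin theorem gives $\|T\|_{2m}\le\|T\|_1^{1/(2m)}\|T\|_\infty^{1-1/(2m)}$. Since $\|T\|_1=\max_I|a_I|$, the claim follows from (14). ∎

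## 6. Proof of Theorem 2

For $p\ge2m^2$, the theorem follows from (1) and the bound on $C_{m,\infty}$ in [5]. So assume $2m<p\le2m^2$. Put
$$
h=\frac12-\frac mp,\qquad\varepsilon=\frac hm,\qquad\frac1{r_k}=\frac12+\frac{h+\varepsilon}k\quad(1\le k\le m).
$$
Then $1/s=\frac12+h$ and $1/\rho=\frac12+\frac hm$. Also $0<h+\varepsilon\le\frac12$. It follows that
$$r_k\ge\frac{2k}{k+1},\qquad r_1<s\le r_m .$$

For $J\subset\{1,\dots,m\}$ with $|J|=k\ge1$, substitute independent uniform points of the torus for the arguments of $T$ outside $J$. Let $T_J$ be the coefficient array of the resulting random $k$-linear form, and put
$$G_k=\max_{|J|=k}\big(\mathbb E\|T_J\|_{r_k}^2\big)^{1/2}.$$
Thus $G_m=\|a\|_{r_m}$. Every $G_k$ has total deficit $h+\varepsilon$, spread evenly over $k$ indices.

**Lemma 8.** If each argument of $T$ has at most $n$ coordinates, then $G_1\le Cm\,n^\varepsilon\|T\|_p$.

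*Proof.* Normalize so that $C_0\|T\|_p=1$. Fix $j$, and write $b=T_{\{j\}}$ and $r=r_1$. Put
$$\psi(t)=\min(t,t^2),\qquad S(\lambda)=\sum_i\psi(\lambda|b_i|).$$
We have $\log\int_{\mathbb T}e^{2t\operatorname{Re}z}\ge c\,\psi(t)$ for $t\ge0$. Apply Theorem 3 to $\lambda T$ and integrate first in the $j$th argument. This gives $\mathbb Ee^{cS(\lambda)}\le e^{\lambda^s}$. Since $y_+^2\le e^y$,
$$\|S(\lambda)\|_{L^2}\le C\lambda^s\qquad(\lambda\ge1).\tag{15}$$

Let $\lambda_0=n^{1/s}$. For $1/\lambda_0\le t\le1$,
$$t^r=\psi(t)+(2-r)\int_1^{1/t}\psi(\lambda t)\lambda^{-r-1}d\lambda .$$
The entries of $b$ with modulus greater than $1$ have $\ell_1$-norm at most $S(1)$. Hence $\|b\|_r\le S(1)+U^{1/r}$, where
$$U=n\lambda_0^{-r}+S(1)+(2-r)\int_1^{\lambda_0}S(\lambda)\lambda^{-r-1}d\lambda .$$
We have $n\lambda_0^{-r}=\lambda_0^{s-r}=n^{r\varepsilon}$ and $(2-r)/(s-r)=2(m+1)/s$. So (15) gives $\|U\|_{L^2}\le Cm\,n^{r\varepsilon}$. Since $r\ge1$, the lemma follows. ∎

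**Lemma 9.** $G_m\le Cm^{(1-\gamma)/2}G_1$.

*Proof.* Let $1\le k<m$, and let $\xi$ be an array with $k+1$ indices. The vector $(1/r_{k+1},\dots,1/r_{k+1})$ is the average of the permutations of $(1/r_k,\dots,1/r_k,\frac12)$. The mixed-norm Hölder and Minkowski inequalities therefore give
$$
\|\xi\|_{r_{k+1}}\le\prod_{l=1}^{k+1}\Bigg(\sum_{(i_j)_{j\ne l}}\Big(\sum_{i_l}|\xi_I|^2\Big)^{r_k/2}\Bigg)^{\frac1{(k+1)r_k}} .
$$
For $1\le q\le2$, the sharp Steinhaus–Khinchine inequality [9] states that
$$A_q\|v\|_2\le\Big\|\sum_i v_iz_i\Big\|_{L^q(\mathbb T^n)},\qquad A_q=\Gamma(1+q/2)^{1/q}.$$
Take $\xi=T_J$ with $|J|=k+1$. Apply this inequality with $q=r_k$ to each inner sum, and bound the resulting $L^{r_k}$ average by the $L^2$ average. Hölder's inequality in the remaining random arguments gives
$$G_{k+1}\le A_{r_k}^{-1}G_k\le A_{2k/(k+1)}^{-1}G_k .$$
Finally, $-\log A_{2k/(k+1)}=\frac{1-\gamma}{2k}+O(k^{-2})$. Multiply over $k<m$. ∎

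Lemmas 8 and 9 give
$$\|a\|_{r_m}\le\kappa\,n^\varepsilon\|T\|_p,\qquad\kappa=Cm^{(3-\gamma)/2}.\tag{16}$$
We remove the dependence on $n$ by cutting $T$ into diagonal pieces.

**Lemma 10.** For each $j$, let $(\Lambda_{j,\ell})_\ell$ be pairwise disjoint index sets. Let $T_\ell$ be the restriction of $T$ to $\Lambda_{1,\ell}\times\dots\times\Lambda_{m,\ell}$. Then $\sum_\ell\|T_\ell\|_p^s\le\|T\|_p^s$.

*Proof.* Choose unit vectors $x^j_\ell$ supported in $\Lambda_{j,\ell}$ with $T(x^1_\ell,\dots,x^m_\ell)=\|T_\ell\|_p$, omitting empty pieces. Let $\zeta_{j,\ell}$, for $j<m$, be independent and uniform on $\mathbb T$. Put $\zeta_{m,\ell}=\prod_{j<m}\bar\zeta_{j,\ell}$.

For a probability vector $(\beta_\ell)$, the vectors $x^j=\sum_\ell\beta_\ell^{1/p}\zeta_{j,\ell}x^j_\ell$ have norm one, and
$$\mathbb E\,T(x^1,\dots,x^m)=\sum_\ell\beta_\ell^{m/p}\|T_\ell\|_p.$$
Maximize over $\beta$. ∎

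**Completion of the proof.** Normalize so that $\|a\|_\rho=1$. We may assume $\|T\|_p\le1$, since otherwise there is nothing to prove. Draw $I$ from the distribution $\pi_I=|a_I|^\rho$, whose marginals we denote by $t_{j,i}$. Define
$$
X_j=\log\frac1{t_{j,i_j}},\qquad\bar X=\frac1m\sum_jX_j,\qquad X^*=\max_jX_j,\qquad W=\frac1m\log\frac1{\pi_I}.
$$

The form with coefficients $a'_I=a_I\prod_jt_{j,i_j}^{1/p}$ has norm at most $1$ on $(\ell_\infty^n)^m$. The classical mixed Littlewood inequality therefore gives, for each $j$,
$$\sum_i\Big(\sum_{I:\,i_j=i}|a'_I|^2\Big)^{1/2}\le2^{(m-1)/2}.$$
Since $|a'_I|=\sqrt{\pi_I}\,e^{-hW-(1/2-h)\bar X}$, Cauchy–Schwarz yields
$$
\mathbb E\exp\Big(\tfrac12(X_j-\bar X)+h(\bar X-W)\Big)=\sum_{I:\,\pi_I>0}|a'_I|\sqrt{\pi_I/t_{j,i_j}}\le2^{m/2}.
$$
With $X^*$ in place of $X_j$, the expectation is at most $m2^{m/2}\le e^m$. Also,
$$\mathbb Ee^{m(W-\bar X)}\le\sum_I\prod_jt_{j,i_j}=1.$$
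By Markov's inequality, the event
$$
E=\Big\{\tfrac12(X^*-\bar X)+h(\bar X-W)\le2m\ \text{ and }\ W\le\bar X+1\Big\}
$$
has probability at least $1-2e^{-m}\ge\frac12$.

On $E$ we have $X^*-\bar X\le5m$. Using $X^*-X_j\le m(X^*-\bar X)$ and $h\le\frac12$, we obtain
$$
X^*-X_j\le5m^2\ \text{ for all }j,\qquad\varepsilon(X^*-W)\le2.\tag{17}
$$

For each integer $\ell\ge1$, put
$$
E_\ell=E\cap\{(\ell-1)m\le X^*<\ell m\},\qquad
\Lambda_{j,\ell}=\Big\{i:\ \ell m-6m^2\le\log\frac1{t_{j,i}}<\ell m\Big\}.
$$
Then $|\Lambda_{j,\ell}|\le e^{\ell m}$, and $E_\ell\subset\prod_j\Lambda_{j,\ell}$ by (17). Let $T_\ell$ be the corresponding restriction of $T$. For $I\in E_\ell$, (17) also gives
$$|a_I|=\pi_I^{1/r_m}e^{\varepsilon W}\ge\pi_I^{1/r_m}e^{\varepsilon\ell m-3}.$$
When we apply (16) to $T_\ell$, the factor $e^{\varepsilon\ell m}$ cancels, leaving
$$\pi(E_\ell)^{1/r_m}\le e^3\kappa\,\|T_\ell\|_p .$$

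For each $j$, the sets $\Lambda_{j,\ell}$ are disjoint as $\ell$ runs through a residue class modulo $6m$. Since $r_m\ge s$, Lemma 10 gives $\sum_\ell\|T_\ell\|_p^{r_m}\le6m\|T\|_p^{r_m}$. Hence
$$\tfrac12\le\sum_\ell\pi(E_\ell)\le6m\,\big(e^3\kappa\|T\|_p\big)^{r_m}.$$
As $1/r_m\le\frac12+\frac1{2m}$, we conclude that
$$\|a\|_\rho=1\le C\sqrt m\,\kappa\,\|T\|_p\le Cm^{2-\gamma/2}\|T\|_p.\qquad∎$$

## References

1. N. Albuquerque, G. Araújo, M. Maia, T. Nogueira, D. Pellegrino, J. Santos, *Optimal Hardy–Littlewood inequalities uniformly bounded by a universal constant*, Ann. Math. Blaise Pascal 25 (2018).
2. G. Araújo, D. Pellegrino, *Lower bounds for the constants of the Hardy–Littlewood inequalities*, arXiv:1405.2969.
3. G. Araújo, D. Pellegrino, *On the constants of the Bohnenblust–Hille inequality and Hardy–Littlewood inequalities*, arXiv:1407.7120.
4. G. Araújo, D. Pellegrino, D. D. P. da Silva e Silva, *On the upper bounds for the constants of the Hardy–Littlewood inequality*, J. Funct. Anal. 267 (2014); arXiv:1405.5849.
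5. F. Bayart, D. Pellegrino, J. B. Seoane-Sepúlveda, *The Bohr radius of the $n$-dimensional polydisk is equivalent to $\sqrt{(\log n)/n}$*, Adv. Math. 264 (2014).
6. C. Berg, *On powers of Stieltjes moment sequences, I*, J. Theoret. Probab. 18 (2005).
7. V. Dimant, P. Sevilla-Peris, *Summation of coefficients of polynomials on $\ell_p$ spaces*, Publ. Mat. 60 (2016).
8. G. H. Hardy, J. E. Littlewood, *Bilinear forms bounded in space $[p,q]$*, Quart. J. Math. 5 (1934).
9. H. König, S. Kwapień, *Best Khintchine type inequalities for sums of independent, rotationally invariant random vectors*, Positivity 5 (2001).
10. D. J. Newman, H. S. Shapiro, *Certain Hilbert spaces of entire functions*, Bull. Amer. Math. Soc. 72 (1966).
11. D. Núñez-Alarcón, D. M. Pellegrino, J. Santos, D. Serrano-Rodríguez, E. V. Teixeira, *The geometry of real anisotropic Bohnenblust–Hille constants*, arXiv:2609.04143.
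12. D. Pellegrino, *A short communication on the constants of the multilinear Hardy–Littlewood inequality*, arXiv:1510.00367.
13. D. M. Pellegrino, E. V. Teixeira, *Hardy–Littlewood constants beyond polarization*, arXiv:2609.14909.
14. T. Praciano-Pereira, *On bounded multilinear forms on a class of $\ell_p$ spaces*, J. Math. Anal. Appl. 81 (1981).
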